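\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\def\PP{\mathbb{P}}
\def\MM{\overline{M}}
\def\cb{\operatorname{Cb}}
\def\tp{\operatorname{tp}}
\def\stp{\operatorname{stp}}
\def\acl{\operatorname{acl}}
\def\dcl{\operatorname{dcl}}
\def\aut{\operatorname{Aut}}
\def\dom{\operatorname{dom}}

\begin{document}

\title{On connected types and nilpotent binding groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moosa and Pillay showed that, in a stable theory of finite rank, a type with a generating family of fibres internal to a nonmodular minimal type $r$ is analysable in $r$, and is almost internal to $r$ if the canonical base property (CBP) holds. The unconditional part of their theorem is strengthened here from analysability to nilpotency: after base change, and up to interalgebraicity, the automorphisms fixing the realisations of $r$ act on the type as a nilpotent group. The class can be arbitrarily large. When $r$ comes from a pure algebraically closed field, the binding groups above the first level are unipotent-by-finite, and this gives an internality criterion that does not need the CBP. These results hold for types connected by finitely many families, and almost internality of all such types is shown to be equivalent to the CBP. For a single family the equivalence fails, which answers a question of Loesch.
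\end{abstract}

\maketitle

\section{Introduction}
Our subject is the gap between analysability and internality for finite rank types that are swept out by internal ones. We take geometric stability theory as in~\cite{pillay96} for granted. What we need about levels and binding groups is collected at the end of this section.

By a theorem of Campana~\cite{campana81}, a compact K\"ahler space is Moishezon as soon as any two of its points can be joined by a chain of Moishezon subvarieties from a fixed compact family. Moosa and Pillay~\cite{mp} found a model-theoretic counterpart, conditional on the canonical base property, which was then conjectured to hold in every theory of finite rank. Hrushovski, Palac\'in and Pillay~\cite{hpp} refuted the conjecture, and Loesch~\cite{loesch} showed that the Moosa--Pillay criterion itself fails in their example. We ask what survives of the criterion in an arbitrary theory, and whether it implies the canonical base property in return.

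Throughout, $T$ is a complete stable theory whose finitary types have finite $U$-rank, and $\MM=\MM^{\operatorname{eq}}$ is a large saturated model. Parameter sets are small. Tuples are finite, or interalgebraic with finite tuples over the parameters at hand. By $\cb(a/B)$ we mean the algebraic closure of the canonical base of $\stp(a/B)$, and $\PP$ is the class of nonmodular (that is, not locally modular) minimal types.

\medskip
\noindent
{\bf Canonical Base Property (CBP).}
{\em Whenever $b=\cb(a/b)$, the type $\stp(b/a)$ is almost internal to $\PP$.}
\medskip

When $\acl(Aa)\cap\acl(Ab)=\acl(A)$, the conjugates of $\stp(a/Ab)$ over $\acl(A)$ are the {\em fibres} of a {\em generating family} for $\stp(a/A)$.

\begin{theorem}[Moosa--Pillay~\cite{mp}]
\label{mpthm}
Suppose a nonalgebraic stationary type $p\in S(A)$ has a generating family with a fibre almost internal to $r\in\PP$. Then $r$ is nonorthogonal to $A$ and $p$ is $r$-analysable. If $T$ has the CBP then $p$ is almost $r$-internal.\qed
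\end{theorem}

We will allow several families at once. Recall that if $r$ is nonorthogonal to $A$ then almost $r$-internality is preserved by automorphisms over $\acl(A)$.

\begin{definition}
Let $p\in S(A)$ be stationary and let $r\in\PP$ be nonorthogonal to $A$. Realisations $a,a'$ of $p$ are {\em adjacent} if, for some $b$, the types $\stp(a/Ab)$ and $\stp(a'/Ab)$ are equal and almost $r$-internal. We say $p$ is {\em $r$-connected} if two $A$-independent realisations of $p$ can be joined by a finite chain of adjacent realisations.
\end{definition}

The next lemma adapts an argument of Lascar that appears in~\cite[Lemma~1.4]{mp}.

\begin{lemma}
\label{chains}
For $p=\tp(a/A)$ and $r$ as above, the following are equivalent:
\begin{itemize}
\item[(i)] $p$ is $r$-connected.
\item[(ii)] There are $b_1,\dots,b_s$ such that each $\stp(a/Ab_j)$ is almost $r$-internal and $\acl(Aa)\cap\bigcap_j\acl(Ab_j)=\acl(A)$.
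\item[(iii)] Whenever $c\models p$ forks with a tuple $x$ over $A$, there is $b$ such that $\stp(c/Ab)$ is almost $r$-internal and $U(x/Ab)>U(x/Ac)$.
\end{itemize}
\end{lemma}

\begin{proof}
Name $\acl(A)$. Assume (i), and take a chain $a=a_0,\dots,a_s$ with $a_s$ independent of $a$. Let $b_j'$ witness the adjacency of $a_{j-1}$ and $a_j$, and let $\sigma_j$ be an automorphism over $\acl(b_j')$ taking $a_{j-1}$ to $a_j$. Put $\tau_j=\sigma_j\cdots\sigma_1$ and $b_j=\tau_{j-1}^{-1}(b_j')$, so that $\stp(a/b_j)$ is almost $r$-internal. If $d\in\acl(a)\cap\bigcap_j\acl(b_j)$ then $\tau_j(d)=\tau_{j-1}(d)$ for all $j$. Hence $d=\tau_s(d)\in\acl(a)\cap\acl(a_s)=\acl(\emptyset)$. This is~(ii).

Assume (ii). For (iii) we may suppose that $c=a$ and that $b_1\dots b_s$ is independent of $x$ over $a$. Then $U(x/b_j)\geq U(x/ab_j)=U(x/a)$, and in case of equality $\cb(x/a)=\cb(x/ab_j)\subseteq\acl(b_j)$. This cannot happen for every $j$, since $x$ forks with $a$.

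Assume (iii). If $c\models p$ forks with $a$, take $b$ as in (iii) for $x=a$, and let $c'\models\stp(c/b)$ be independent of $a$ over $b$. Then $c'$ is adjacent to $c$ and $U(a/c')\geq U(a/b)>U(a/c)$. Starting from $c=a$, we reach a realisation independent of $a$ in at most $U(a)$ steps.
\end{proof}

\begin{remark}
\label{basic}
\begin{itemize}
\item[(a)] The types in Theorem~\ref{mpthm} are $r$-connected.
\item[(b)] If $\tp(a/A)$ is $r$-connected then so are its nonforking extensions, and so is $\stp(e/A)$ for $e\in\acl(Aa)$.
\item[(c)] Every $r$-connected type is $r$-analysable (see also~\cite{chatzidakis}).
\end{itemize}
\end{remark}

\begin{proof}
Part (a) and the second half of (b) follow from Lemma~\ref{chains}(ii). For the first half of (b), choose a chain and its witnesses independent of the new parameters. For (c), let $b$ witness that $a,a'$ are adjacent and put $D=\acl(Aa)\cap\acl(Ab)$. By Theorem~\ref{mpthm}, $\tp(a'/D)=\tp(a/D)$ is $r$-analysable, and hence so is $\stp(a'/Aa)$. Following a chain, we find that a nonforking extension of the given type is $r$-analysable.
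\end{proof}

\begin{definition}
\label{nilpdef}
A stationary type $p\in S(A)$ is {\em almost $r$-nilpotent (of class at most $m$)} if there are $B\supseteq A\cup\dom(r)$, a realisation $a$ of $p|B$, and $a'$ interalgebraic with $a$ over $B$, such that $\aut(\MM/B\cup r^{\MM})$ induces a nilpotent group (of class at most $m$) on the set of realisations of $\tp(a'/B)$.
\end{definition}

Class $0$, where the group is trivial, is exactly almost $r$-internality. Here is our main theorem. It makes no assumption about canonical bases.

\begin{theorem}
\label{main}
Suppose $p=\tp(a/A)$ is $r$-connected; for instance, suppose it is as in Theorem~\ref{mpthm}.
\begin{itemize}
\item[(i)] The type $p$ is almost $r$-nilpotent.
\item[(ii)] Let $N\supseteq A\cup\dom(r)$ be a $(|T|+|A|)^+$-saturated model independent of $a$ over $A$, and let $\ell_1\subsetneq\dots\subsetneq\ell_n=\acl(Na)$ be the levels of $a$ over $N$. For $1\leq i<n$ we have $\ell_{i+1}=\acl(\ell_id_i)$, where $\tp(d_i/\ell_i)$ is $r$-internal with a transitive nilpotent binding group $G_i$. If $r$ is the generic type of a pure algebraically closed field then each $G_i^0$ is unipotent.
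\item[(iii)] Suppose $r$ is the generic type of an $A$-definable pure algebraically closed field, and $p$ has an analysis in $r$ whose binding groups are all reductive. Then $p$ is almost $r$-internal.
\end{itemize}
\end{theorem}

As far as we know, analysability was the strongest conclusion previously available for arbitrary $T$. Part~(i) is strictly stronger. For example, if one attaches to each point of an algebraically closed field $K$ a principal homogeneous space for $\operatorname{SL}_2(K)$, with no further structure, then the generic type of the total space is analysable but not almost nilpotent. Part~(iii) should be compared with the theorem of~\cite{hpp} that the CBP holds when all binding groups in $T$ are rigid (see also~\cite{pp}). Our hypothesis concerns one analysis of one type, and it allows non-rigid groups such as $\operatorname{GL}_n$. Nilpotency also occurs in~\cite{pw}, in a different role: there a definable group is shown to be almost internal modulo a nilpotent normal subgroup.

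Our second theorem addresses the converse of the conditional part of Theorem~\ref{mpthm}.

\begin{theorem}
\label{converse}
\begin{itemize}
\item[(i)] $T$ has the CBP if and only if, for all $r\in\PP$, every $r$-connected type is almost $r$-internal.
\item[(ii)] There is a theory of finite Morley rank without the CBP in which, for all $r\in\PP$, every type having a generating family with an almost $r$-internal fibre is almost $r$-internal.
\end{itemize}
\end{theorem}

The left-to-right direction of (i) is essentially due to Chatzidakis~\cite{chatzidakis}; our contribution is the other one. Part~(ii) gives a negative answer to~\cite[Question~1]{loesch}.

Section~\ref{rings} shows by example that neither the class nor the number of levels in Theorem~\ref{main} can be bounded. Theorem~\ref{converse} is proved in Section~\ref{cbp} and Theorem~\ref{main} in Section~\ref{criteria}. The latter section also contains a nilpotent form of the CBP that holds in every $T$ (Corollary~\ref{nilpcbp}).

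\medskip

It remains to recall levels and binding groups. Fix $r$ nonorthogonal to $A$; ``internal'' and ``analysable'' will refer to $r$. An {\em analysis} of $\stp(a/A)$ is a sequence $c_1,\dots,c_k$ with $a\in\acl(Ac_1\dots c_k)$ and each $\stp(c_j/Ac_1\dots c_{j-1})$ internal. The {\em levels} of $a$ over $A$ are $\ell_0(a/A)=\acl(A)$ and
$$\ell_{i+1}(a/A)=\{e\in\acl(Aa):\tp\big(e/\ell_i(a/A)\big)\text{ is almost internal}\}.$$
We call the least $i$ with $a\in\ell_i(a/A)$ the {\em height} of $a$ over $A$. The elements of height at most $i$ over $A$ form an algebraically closed set, and enlarging $A$ does not increase height. Levels were introduced by Buechler~\cite{buechler}. For the following see Sections~2 and~3 of~\cite{pw}, in particular Theorem~3.6 there.

\begin{fact}
\label{levels}
\begin{itemize}
\item[(a)] A tuple of height at most $i$ over $A$ is independent of $a$ over $\ell_i(a/A)$.
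\item[(b)] Height is unchanged by nonforking extension.
\item[(c)] If $\stp(a/A)$ is analysable, then any tuple independent of $\ell_1(a/A)$ over $A$ is independent of $a$ over $A$.
\end{itemize}
\end{fact}

Put $Q=r^{\MM}$ and, for $E\supseteq\dom(r)$, put $\Gamma_E=\aut(\MM/E\cup Q)$. The following is standard: part~(a) expresses the stable embeddedness of $Q$, and for the rest see~\cite[Section~7.4]{pillay96}.

\begin{fact}
\label{binding}
\begin{itemize}
\item[(a)] Small sequences with the same type over $E\cup Q$ are conjugate under $\Gamma_E$.
\item[(b)] If $q\in S(E)$ is stationary and internal then $q^{\MM}\subseteq\dcl(EFQ)$ for every sufficiently long finite Morley sequence $F$ in $q$. The {\em binding group} of $q$, which is the group induced by $\Gamma_E$ on $q^{\MM}$, is internal, and it is type-definable over $E$ together with its action.
\item[(c)] If $q=\tp(c/E)$ is stationary and almost internal, then $c$ is algebraic over $Ed$ for some $d\in\dcl(Ec)$ with $\tp(d/E)$ internal. Hence $q^{\MM}\subseteq\acl(EFQ)$ for every sufficiently long finite Morley sequence $F$ in $q$.
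\item[(d)] Given finitely many stationary internal types over subsets of $E$ containing $\dom(r)$, the image of $\Gamma_E$ in the product of their binding groups is type-definable over $E$.
\end{itemize}
\end{fact}

A definable algebraically closed field $K$ is {\em pure} if all definable subsets of its powers are constructible. When $r$ is the generic type of such a field we may take $Q=K$. Binding groups are then definably isomorphic to algebraic groups over $K$. We call an algebraic group, not necessarily affine or connected, {\em reductive} if it has no nontrivial connected unipotent normal subgroup. This property passes to closed subnormal subgroups and to quotients.

\bigskip
\section{Truncated polynomial rings}
\label{rings}

Let $K$ be a large algebraically closed field of characteristic zero, let $n\geq2$, and let $R=K[\epsilon]/(\epsilon^n)$, viewed as a ring with a constant for $\epsilon$. Being interpretable in $K$, this structure is saturated and of finite Morley rank. Its residue field, which we also write as $K$, is pure. Let $r$ be the generic type of the residue field. For $n=2$ this is the example of~\cite{hpp} as presented in~\cite{loesch}. The use of derivations to produce automorphisms comes from those papers; for other rings see~\cite{lp}.

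\begin{proposition}
\label{sharp}
In the theory of $R$ there is a stationary type $p$ that has a generating family with internal fibres of rank $1$, has height at least $n$, and is not almost $r$-nilpotent of class less than $n-1$.
\end{proposition}

\begin{proof}
For $x\in K$ let $\mathfrak m_x$ be the kernel of the map $R[X]\to K$ sending $X$ to $x$. Thus $\mathfrak m_x=(\epsilon,X-\tilde x)$ for any lift $\tilde x\in R$ of $x$. Let $\Pi\cong R^{2n}$ be the group of polynomials of degree less than $2n$. The groups $S_x=R[X]/\mathfrak m_x^n$ are uniformly definable quotients of $\Pi$. Take $(x,f)$ generic in the connected group $K\times\Pi$, and put
$$a=(x,\ f+\mathfrak m_x^n),\qquad p=\tp(a).$$
Over $f$, the element $a$ is interdefinable with $x$, so $\stp(a/f)$ is internal of rank $1$. Let $x^*\in K$ be generic over $xf$ and define $a^*$ from $(x^*,f)$ in the same way. By the Chinese remainder theorem $\Pi\to S_x\times S_{x^*}$ is onto, so the image of $f$ is generic over $xx^*$. It follows that $a$ and $a^*$ are independent. As they have the same strong type over $f$, we get $\acl(a)\cap\acl(f)\subseteq\acl(a)\cap\acl(a^*)=\acl(\emptyset)$. So we have a generating family.

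Let $N=K_0[\epsilon]/(\epsilon^n)$, where $K_0\subseteq K$ is any small uncountable algebraically closed subfield. We show by induction on $m\leq n$ that a generic $u\in R/\epsilon^mR$ has height at least $m$ over $N$. This is clear for $m=1$. Let $m>1$ and let $u_0$ be the residue of $u$. By Hensel's lemma there is a $K_0$-algebra section $K\to R$ of the residue map taking $u_0$ to any prescribed lift, and it extends $\epsilon$-linearly to an automorphism of $R$. So all lifts of $u_0$ have the same type over $N$ and the residue field, and $u$ is independent of the residue field over $Nu_0$. By Lemma~\ref{sat}(a) below, $\ell_1(u/N)=\acl(Nu_0)$. Now let $v$ be generic over $Nu$ in $\epsilon R/\epsilon^mR\cong R/\epsilon^{m-1}R$. Then $u+v$ has height at least $m-1$ over $Nu$, hence over $Nu_0$. It has the same type as $u$ over $Nu_0$, which completes the induction.

Choose a lift $\tilde x$ of $x$ independent of $f$. Evaluation at $\tilde x$ kills $\mathfrak m_x^n$, so $f(\tilde x)\in\dcl(a\tilde x)$. Since $f(\tilde x)$ is generic in $R$ over $\tilde x$, the height of $p$ is at least $n$.

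Finally let $B$ and $a'$ be as in Definition~\ref{nilpdef}. We may assume that $B\subseteq\dcl(N)$ and that $(x,f)$ is generic over $N$. A derivation $\partial$ of $K$ over $K_0$, acting on $R$ coefficientwise, gives an automorphism $\exp(\epsilon\partial)\in\Gamma_N$. The left-normed commutator of $\exp(\epsilon\partial_1),\dots,\exp(\epsilon\partial_{n-1})$ is $1+\epsilon^{n-1}[\partial_1,\dots,\partial_{n-1}]$. Let $c$ be the residue of $f(0)$, and choose $\partial$ with $\partial c=1$ that kills the residues of the other coefficients of $f$. As $[\partial,c\partial]=\partial$, the automorphism $\sigma=1+\epsilon^{n-1}\partial$ is a commutator of weight $n-1$. It fixes $x$, and $\sigma^j(f)=f+j\epsilon^{n-1}$. Since $\epsilon^{n-1}\notin\mathfrak m_x^n$, the $\sigma$-orbit of $a$ is infinite. So $\sigma$ moves $a'$, and the class is at least $n-1$.
\end{proof}

\bigskip
\section{Recovering the CBP}
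\label{cbp}

We use two theorems of Chatzidakis. The first is~\cite[Lemma~4.1]{mp}, applied after replacing $a$ by $\cb(b/a)$. A proof of the second can also be found in~\cite[Section~2]{loesch}.

\begin{theorem}[Chatzidakis~\cite{chatzidakis}]
\label{zoe}
\begin{itemize}
\item[(a)] Suppose $b=\cb(a/b)$, and work over $A=\acl(a)\cap\acl(b)$. There are $r_1,\dots,r_k\in\PP$ nonorthogonal to $A$, and tuples $a_i\in\acl(a)$ and $b_i\in\acl(b)$ with $r_i$-analysable types, such that $b$ is interalgebraic with $(b_1,\dots,b_k)$, $b_i=\cb(a_i/b_i)$, and $a_i=\cb(b_i/a_i)$.
\item[(b)] Suppose $T$ has the CBP. If $\stp(a/B_1)$ and $\stp(a/B_2)$ are almost $\PP$-internal then so is $\tp\big(a/\acl(B_1)\cap\acl(B_2)\big)$.\qed
\end{itemize}
\end{theorem}

Loesch~\cite{loesch} singled out the conclusion of (b) as a weakening of the CBP, called {\em preservation of internality on quotients}. Its special case $B_1=\{a\}$, called {\em preservation of internality on intersections}, is the Moosa--Pillay criterion for $\PP$. He asked whether the two are equivalent. We will see that the first is equivalent to the CBP, and that the second is strictly weaker.

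\begin{lemma}
\label{test}
Suppose $A=\acl(Aa)\cap\acl(Ab)$, $r\in\PP$ is nonorthogonal to $A$, and $\tp(a/A)$ is $r$-analysable. Put $D=\ell_1(b/A)$ and $e=\ell_1(a/D)$. Then $\tp(e/A)$ is $r$-connected. If it is almost $r$-internal then $a$ is independent of $b$ over $D$.
\end{lemma}

\begin{proof}
By definition $\tp(e/D)$ is almost internal. So is $\stp(e/Aa)$, because $e\in\acl(aD)$ and $\tp(D/A)$ is almost internal. As $\acl(Aa)\cap D=A$, Lemma~\ref{chains} shows that $\tp(e/A)$ is $r$-connected. If it is almost internal then $e$ is independent of $b$ over $D$, by Fact~\ref{levels}(a). Now apply Fact~\ref{levels}(c) over $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}(i)]
Assume the conclusion of Theorem~\ref{zoe}(b). By Lemma~\ref{chains}(ii), an $r$-connected type is then almost $\PP$-internal. Being $r$-analysable, it is almost $r$-internal.

Conversely, assume that connected types are almost internal. Let $b=\cb(a/b)$ and apply Lemma~\ref{test} to each pair $(a_i,b_i)$ of Theorem~\ref{zoe}(a). Since $b_i$ is the canonical base of $\stp(a_i/Ab_i)$, it lies in $\ell_1(b_i/A)$, computed relative to $r_i$. So $\tp(b/A)$, and with it $\stp(b/a)$, is almost $\PP$-internal.
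\end{proof}

The example for Theorem~\ref{converse}(ii) is a cover of a strongly minimal set by principal homogeneous spaces, like those in~\cite{hpp,loesch}. Covers over a Hrushovski construction were used against the CBP by Blossier and Jimenez~\cite{bj}. In ours, the linear relations between the fibres are indexed by a sparse hypergraph.

Given a $4$-ary relation on a set $P$, call the tuples in it that have distinct entries {\em edges}. Call $B\subseteq P$ {\em self-sufficient} if, for every finite $Y$ disjoint from $B$, at most $|Y|$ edges lie in $B\cup Y$ and meet $Y$.

\begin{fact}[Hrushovski~\cite{fusion,new}]
\label{sparse}
There is a strongly minimal expansion $P$ of an algebraically closed field of characteristic zero by a $4$-ary relation such that:
\begin{itemize}
\item[(a)] Algebraically closed subsets of $P$ are self-sufficient.
\item[(b)] If $k\subseteq F_1,F_2$ are algebraically closed subsets of $P$, with $F_1$ and $F_2$ independent over $k$, then $F_1\cup F_2$ is self-sufficient and each edge in it lies in $F_1$ or in $F_2$.
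\item[(c)] There is an edge any three entries of which are independent generics.
\end{itemize}
\end{fact}

\begin{proof}
These are standard properties of the strongly minimal set of~\cite{new}, built in arity four (see~\cite{ef}) from the predimension $\delta$ that counts points minus related tuples. That structure has the definable multiplicity property. Indeed, suppose $M$ is a model, $c$ is disjoint from $M$, and $\delta(c/M)$ is the dimension of $c$ over $M$. Let $\varphi(x,b)$ be the quantifier-free diagram of $c$ over the points $b$ of $M$ related to it. A solution of any $\varphi(x,b')$ has dimension at most $\delta(c/M)$ over a model $M'\ni b'$. In case of equality it is disjoint from $M'$, satisfies no further relations with $M'$, and has dimension equal to its predimension, and this determines its type. Every type over $M$ is a finite-to-one projection of such a $\tp(c/M)$, so multiplicity is definable.

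By the fusion theorem~\cite{fusion}, this structure and an algebraically closed field of characteristic zero have a common strongly minimal expansion. Its algebraically closed sets are elementary submodels, so independence over them is finite satisfiability and passes to the reduct. This gives (a) and (b). For (c), extend three independent generics to an edge in which, already in the reduct, each entry is algebraic over the other three.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}(ii)]
Take $P$ saturated. Let $\Pi$ be the $P$-vector space of polynomials in four variables of degree at most $7$. Each edge $e\in P^4$ gives an evaluation functional $v_e\in\Pi^*$, and by interpolation any eight or fewer of these are linearly independent. Let $\MM$ consist of $P$ with all its structure, the sort $S=P\times\Pi$ with its projection to $P$, the translation action of $\Pi$ on each fibre $S_x$, and the relation
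$$\Big\{\big((x_1,f_1),\dots,(x_4,f_4)\big):e=(x_1,\dots,x_4)\text{ is an edge and }\sum_if_i(e)=0\Big\}.$$
As $\MM$ is interpretable in $P$ without parameters, it is saturated of finite Morley rank and induces no new structure on $P$. It is analysable in $P$, so every minimal type is nonorthogonal to the generic type of $P$. Thus we need only consider internality to $P$.

For an edge $e$, let $\rho_e\in\bigoplus_{x\in P}\Pi^*$ have component $v_e$ at the four entries of $e$ and $0$ elsewhere. Let $V$ be the quotient of the direct sum by the span of the $\rho_e$. For $X\subseteq P$ let $V(X)\subseteq V$ be the image of $\bigoplus_{x\in X}\Pi^*$. An automorphism over $P$ translates each $S_x$ by some $g_x\in\Pi$, subject only to $\sum_{x\in e}g_x(e)=0$ for all edges $e$. So $\Gamma=\aut(\MM/P)$ is the full dual space of $V$, and the subgroup fixing the fibres over $X$ pointwise is $V(X)^\perp$.

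Any imaginary $a$ is definable over $P$ and the fibres above some finite $X$. Its stabiliser in $\Gamma$ is the preimage of a definable subgroup of $\Pi^X$. This subgroup is a subspace, because $P$ is strongly minimal of characteristic zero. So the stabiliser is $W_a^\perp$ for a unique subspace $W_a\subseteq V(X)$. For any $Z\subseteq P$, Fact~\ref{binding}(a) gives
\begin{itemize}
\item[($*$)] $W_a\subseteq V(Z)$ if and only if $a$ is definable over $P$ and the fibres above $Z$. In that case $\stp(a/Z)$ is internal.
\end{itemize}

\begin{claim}
\label{support}
If $k_1\subseteq P$ is small and algebraically closed, and $W_a\subseteq V(k_1)$, then $W_a\subseteq V(k_1\cap\acl(a))$.
\end{claim}

\begin{proof}
Put $k=\acl(a)\cap P$ and $D=k_1\cap k$. Let $k_2$ be a conjugate of $k_1$ over $\acl(a)$ that is independent of $k_1$ over $\acl(a)$. By ($*$), $W_a\subseteq V(k_2)$. As $P$ weakly eliminates imaginaries, $a$ is independent of $P$ over $k$. So the sets $F_i=\acl(kk_i)\cap P$ are independent over $k$. In particular $F_1\cap k_2=k_1\cap F_2=D$.

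Represent a given element of $W_a$ by $w_1$ supported on $k_1$, and also by $w_2$ supported on $k_2$. Write $w_1-w_2=\sum_{e\in\mathcal E}\lambda_e\rho_e$, with $\mathcal E$ finite and all $\lambda_e\neq0$. Let $Y$ be the set of points outside $k_1\cup k_2$ that lie on an edge of $\mathcal E$. At $y\in Y$ we have $\sum_{e\ni y}\lambda_ev_e=0$, so $y$ lies on at least nine edges of $\mathcal E$.

Put $Y_0=Y\setminus(F_1\cup F_2)$. By Fact~\ref{sparse}(b) at most $|Y_0|$ edges of $\mathcal E$ meet $Y_0$. So $9|Y_0|\leq4|Y_0|$ and $Y_0$ is empty. Hence each edge of $\mathcal E$ lies in some $F_i$, and therefore in $k_i\cup Y$. By Fact~\ref{sparse}(a) at most $2|Y|$ of them meet $Y$. So $9|Y|\leq8|Y|$ and $Y$ is empty. Thus each edge of $\mathcal E$ lies in $k_1$ or in $k_2$. Subtracting from $w_1$ the terms $\lambda_e\rho_e$ with $e$ in $k_1$ leaves a representative supported on $k_1\cap k_2=D$.
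\end{proof}

Suppose $\stp(a/B)$ is almost internal. Then $a\in\acl(cP)$ for a finite $c$ independent of $a$ over $B$. The divisible group $W_c^\perp$ has a finite orbit on $a$, so it fixes $a$, and $W_a\subseteq W_c$. The claim applied to $c$ gives $W_c\subseteq V(P\cap\acl(c))$. Applying it to $a$ now gives
\begin{equation}
\tag{$**$}
W_a\subseteq V\big(P\cap\acl(c)\cap\acl(a)\big)\subseteq V\big(P\cap\acl(B)\cap\acl(a)\big).
\end{equation}
By ($*$), $\tp\big(a/\acl(a)\cap\acl(B)\big)$ is internal. Taking $B=Ab$ proves the assertion about generating families.

To refute the CBP, let $e=(x_1,\dots,x_4)$ be as in Fact~\ref{sparse}(c). Let $a$ be a code for the definable set of pairs $\big((x_1,f_1),(x_2,f_2)\big)$ with $f_1(e)+f_2(e)=0$. Then $W_a$ is spanned by the class of the vector $w$ with component $v_e$ at $x_1,x_2$ and $0$ elsewhere. Since $w-\rho_e$ is supported on $\{x_3,x_4\}$, both $\stp(a/x_1x_2)$ and $\stp(a/x_3x_4)$ are internal. If the CBP held, then Theorem~\ref{zoe}(b) and ($**$) would give $W_a\subseteq V(D)$, where $D=P\cap\acl(x_1x_2)\cap\acl(x_3x_4)$. Note that no $x_i$ lies in $D$.

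So outside $D$ the vector $w$ would agree with some $\sum_{e'\in\mathcal E}\lambda_{e'}\rho_{e'}$, with all coefficients nonzero. Let $Y$ be the set of points outside $D$ lying on an edge of $\mathcal E$; it contains $x_1$ and $x_2$. By Fact~\ref{sparse}(a), a point of $Y$ lies on at most four edges of $\mathcal E$ on average. But each point of $Y\setminus\{x_1,x_2\}$ lies on at least nine. If $e\notin\mathcal E$ then $x_1$ and $x_2$ each lie on at least eight. If $e\in\mathcal E$ then $x_3,x_4\in Y$ and the average is at least five. Both cases are impossible.
\end{proof}

\begin{question}
Is there a theory as in Theorem~\ref{converse}(ii) in which every nonmodular minimal type is nonorthogonal to a pure algebraically closed field?
\end{question}

\bigskip
\section{Nilpotency criteria}
\label{criteria}

We turn to Theorem~\ref{main}. The idea is that a realisation of a connected type is algebraic over $Q$ and finitely many tuples, each of which is independent of it. Such a configuration forces long commutators to vanish.

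Fix $r\in\PP$ and a small $|T|^+$-saturated model $N\supseteq\dom(r)$, and put $\Gamma=\Gamma_N$. Restricting $r$ to a set on which it is based adds to $Q$ only points of $N$. So we may assume that $Q$ is invariant over some $N_0\subseteq N$ with $|N_0|\leq|T|$.

\begin{lemma}
\label{sat}
\begin{itemize}
\item[(a)] If $\tp(d/N)$ is almost internal then $d\in\acl(NQ)$.
\item[(b)] If $X$ and $E\supseteq N$ are independent over $N$, then every $g\in\Gamma$ agrees on $X$ with an element of $\Gamma_E$.
\end{itemize}
\end{lemma}

\begin{proof}
Observe first that if finite tuples $c$ and $y$ are independent over $N$, then $\tp(c/N_0y)$ is realised in $N$. Indeed, choose a model $N_1$ of size at most $|T|$, with $N_0\subseteq N_1\prec N$, over which $\tp(cy/N)$ does not fork. By stationarity any realisation of $\tp(c/N_1)$ in $N$ will do.

For (a), write $d\in\acl(ncQ)$ with $n\in N$ and $c$ independent of $d$ over $N$, and apply the observation with $y=nd$. For (b), it suffices by Fact~\ref{binding}(a) to show that $X$ and $gX$ have the same type over $EQ$. If not, $\varphi(x,c,t)\wedge\neg\varphi(gx,c,t)$ holds for some $\varphi$ and some tuples $x$ from $X$, $c$ from $E$ and $t$ from $Q$. By the observation with $y=(x,gx)$, it also holds for some $c'$ from $N$ and $t'$ from $Q$. This is absurd, as $g$ fixes $c'$ and $t'$.
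\end{proof}

A subgroup $H$ of $\Delta$ is {\em subnormal of defect at most $d$} if there is a chain $H=H_d\trianglelefteq\dots\trianglelefteq H_0=\Delta$. We write $v^z=z^{-1}vz$ and $[v,z]=v^{-1}v^z$, and longer commutators are left-normed. For normal subgroups the next lemma is the familiar commutator argument for subdirect products.

\begin{lemma}
\label{comm}
For all $d,k$ there is $m=m(d,k)$ with the following property. Suppose $\pi:\Delta\to G$ is a surjective homomorphism, and $H_1,\dots,H_k$ are subnormal in $\Delta$ of defect at most $d$ with $\pi(H_j)=G$. Then any $g_1,\dots,g_m\in G$ have lifts $x_1,\dots,x_m\in\Delta$ such that $[w,x_1,\dots,x_m]\in H_1\cap\dots\cap H_k$ for all $w\in\Delta$.
\end{lemma}

\begin{proof}
We use induction on $d$, with $m(0,k)=0$. Let $d>0$. We show by induction on $k$, for all $s$ at once, that some number $m(d,k,s)$ works for any collection made up of at most $s$ conjugates of each of $H_1,\dots,H_k$. Take $m(d,0,s)=0$. For $k>0$ put
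$$n=m(d-1,s)+1,\qquad m'=m(d,k-1,2^ns),\qquad m(d,k,s)=m'+n.$$

There is a normal subgroup $\Delta'$ of $\Delta$ in which $H_k$, and hence each of its conjugates, has defect at most $d-1$. Lift the last $n$ of the $g_i$ to $y_1,\dots,y_n\in\Delta'$, choosing $y_1$ arbitrarily and $y_2,\dots,y_n$ by the lemma for $\Delta'$ and the given conjugates of $H_k$. For every $v\in\Delta$ we have $[v,y_1]\in\Delta'$, so $[v,y_1,\dots,y_n]$ lies in all these conjugates.

Let $Z$ be the set of products $y_{i_1}\cdots y_{i_t}$ with $t\geq0$ and $i_1<\dots<i_t$, so that $|Z|\leq2^n$. The commutator $[v,y_1,\dots,y_n]$ is a product of elements $(v^z)^{\pm1}$ with $z\in Z$. So it lies in a subgroup $H$ whenever $v\in zHz^{-1}$ for all $z\in Z$. Apply the induction hypothesis on $k$ to the groups $zHz^{-1}$, where $z\in Z$ and $H$ runs through the given conjugates of $H_1,\dots,H_{k-1}$. We obtain lifts $x_1,\dots,x_{m'}$ of the first $m'$ of the $g_i$ such that $v=[w,x_1,\dots,x_{m'}]$ lies in all these groups, for every $w$. Then $x_1,\dots,x_{m'},y_1,\dots,y_n$ are as required.
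\end{proof}

Subnormal subgroups arise from analyses.

\begin{lemma}
\label{tower}
Let $E_0\supseteq N$ be algebraically closed, and suppose that each $\stp(c_j/E_0c_1\dots c_{j-1})$ is internal, for $1\leq j\leq k$. Then there are finite sets $F_j\ni c_j$ of realisations of $\tp(c_j/E_{j-1})$, where $E_j=\acl(E_{j-1}F_j)$, such that
$$\Gamma_{E_j}\trianglelefteq\Gamma_{E_{j-1}F_j}\trianglelefteq\Gamma_{E_{j-1}}.$$
\end{lemma}

\begin{proof}
The type $q=\tp(c_j/E_{j-1})$ is stationary and internal. By Fact~\ref{binding}(b) we can choose $F_j$ so that $\Gamma_{E_{j-1}F_j}$ is the kernel of the action of $\Gamma_{E_{j-1}}$ on $q^{\MM}$. In turn, $\Gamma_{E_j}$ is the kernel of the action of $\Gamma_{E_{j-1}F_j}$ on $E_j$.
\end{proof}

\begin{proposition}
\label{nilp}
Suppose $a\in\acl(Nc_1\dots c_kQ)$, where each $c_j$ is independent of $a$ over $N$ and each $\tp(c_j/N)$ is analysable. Then there is a finite $a'$, interalgebraic with $a$ over $N$, such that $\Gamma$ induces a nilpotent group on the realisations of $\tp(a'/N)$.
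\end{proposition}

\begin{proof}
We work over $N$. Choose $t$ from $Q$ with $a\in\acl(c_1\dots c_kt)$. Consider the canonical base of $\stp(c_1\dots c_kt/a)$ in the usual, definably closed, sense. It is interalgebraic with $a$, so it contains a finite $a'$ interalgebraic with $a$. It is also definable over a Morley sequence of that type, and each copy of a $c_j$ in the sequence is independent of $a$. So, replacing $a$ by $a'$ and increasing $k$, we may assume that $a\in\dcl(c_1\dots c_kQ)$.

By Lemma~\ref{tower} there are sets $B_j\supseteq Nc_j$ and a number $d$ such that each $\Gamma_{B_j}$ is subnormal in $\Gamma$ of defect at most $d$. This property is preserved by $\aut(\MM/N)$, which normalises $\Gamma$. So we may take $B_j$ independent of $a$ over $c_j$, and hence independent of $a$. Put $m=m(d,k)$.

Let $g_0,\dots,g_m\in\Gamma$. Let $X$ be the orbit of $a$ under the group they generate, and let $G$ be the permutation group they generate on $X$. Since $X$ is countable, after applying an automorphism over $a$ to $B_1\dots B_k$ we may assume that $B_1\dots B_k$ is independent of $X$ over $a$. Then each $B_j$ is independent of $X$. Put
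$$\Delta=\{h\in\Gamma:h|_X\in G\},\qquad H_j=\Delta\cap\Gamma_{B_j}.$$
Each $H_j$ is subnormal in $\Delta$ of defect at most $d$, and by Lemma~\ref{sat}(b) restriction to $X$ maps it onto $G$. By Lemma~\ref{comm} with $w=g_0$, the commutator $[g_0,\dots,g_m]$ agrees on $X$ with an element of $\bigcap_jH_j$. Such an element fixes $a$, because $a\in\dcl(B_1\dots B_kQ)$.

So the term $\gamma_{m+1}(\Gamma)$ of the lower central series fixes $a$. Being normal in $\aut(\MM/N)$, it fixes every realisation of $\tp(a/N)$.
\end{proof}

Before applying this to connected types, we note that it also sharpens Theorem~\ref{zoe}(a).

\begin{corollary}
\label{nilpcbp}
Suppose $b=\cb(a/b)$ and $A=\acl(a)\cap\acl(b)$. Then $b$ is interalgebraic over $A$ with a tuple $(b_1,\dots,b_k)$ such that each $\tp(b_i/A)$ is almost $r_i$-nilpotent for some $r_i\in\PP$.
\end{corollary}

\begin{proof}
Name $A$ and take $a_i,b_i,r_i$ from Theorem~\ref{zoe}(a). Let $\mathcal C$ be the set of conjugates of $a_i$ and of $b_i$, and suppose $c\in\mathcal C$ forks with $b_i$. There is $c'\in\mathcal C$ with $c=\cb(c'/c)$ and $\acl(c)\cap\acl(c')=\acl(\emptyset)$. So $c$ is algebraic over a finite Morley sequence $(c_j')$ in $\stp(c'/c)$, which we take independent of $b_i$ over $c$. As in the proof of Lemma~\ref{chains}, $U(b_i/c_j')>U(b_i/c)$. Iterating from $c=b_i$, we find that $b_i$ is algebraic over finitely many members of $\mathcal C$, each independent of $b_i$. Choose $N$ independent of all these tuples, $b_i$ included, and apply Proposition~\ref{nilp}.
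\end{proof}

To pass from nilpotent to unipotent groups we need a consequence of rigidity.

\begin{lemma}[Hrushovski--Palac\'in--Pillay~{\cite[Lemma~2.3]{hpp}}]
\label{rigid}
Suppose $F\supseteq N$ is algebraically closed, $\tp(f/F)$ is internal, and every connected type-definable subgroup of its binding group is type-definable over $F$. Then $\cb(c/Ff)\subseteq\acl(FcQ)$ for every $c$.\qed
\end{lemma}

\begin{lemma}
\label{semiab}
Suppose $Q=K$ is a pure algebraically closed field, $\tp(e/N)$ is $r$-connected, and $D=\ell_i(e/N)$ with $i\geq1$. If $\tp(e/D)$ is internal, and the identity component of its binding group is a semiabelian variety, then $e\in D$.
\end{lemma}

\begin{proof}
We work over $N$. Let $Q_i\supseteq K$ be the set of all elements of height at most $i$. It suffices to show that $e'\in\acl(eQ_i)$ whenever $e'$ is adjacent to $e$. For then, following a chain, the same holds for some $e'\models\tp(e)$ independent of $e$. This $e'$ has height at most $i$ over $e$, and hence over $N$ by Fact~\ref{levels}(b).

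Let $b$ witness the adjacency; we may assume $b=\cb(e/b)$. Let $f=(e_1,\dots,e_n)$ be a Morley sequence in $\stp(e/b)$, independent of $ee'$ over $b$. Take it long enough that $b\in\acl(f)$ and $e\in\acl(ft)$ for some $t$ from $K$. Let $F$ be the algebraic closure of $\bigcup_j\ell_i(e_j/N)$, so that $F\subseteq\acl(f)\cap Q_i$.

The type $\tp(f/F)$ is internal. By Fact~\ref{binding}(d) its binding group is a definable subquotient of a product of conjugates of the binding group of $\tp(e/D)$, so its identity component is semiabelian. A semiabelian variety has only countably many connected closed subgroups. These are therefore all defined over $F$, and Lemma~\ref{rigid} gives
$$g:=\cb(et/Ff)\subseteq\acl(FeK)\subseteq\acl(eQ_i).$$
Since $e\in\acl(ft)$ we have $e\in\acl(gt)$. But $g\subseteq\acl(f)$, and $e$ and $e'$ have the same type over $\acl(f)$. So $e'\in\acl(gK)\subseteq\acl(eQ_i)$.
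\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Take $N$ as in part~(ii). By Remark~\ref{basic}, $p|N$ is $r$-connected and analysable. For parts~(i) and~(ii) we work over $N$.

\begin{claim}
Every $c\models p|N$ is algebraic over $Q$ and finitely many realisations of $p|N$, each of which is independent of $a$.
\end{claim}

\begin{proof}
We use induction on $U(a)-U(a/c)$. If this is zero then $c$ itself is independent of $a$. Otherwise Lemma~\ref{chains}(iii) gives $b$ with $\stp(c/b)$ almost internal and $U(a/b)>U(a/c)$. Both properties survive when $b$ is replaced by $\cb(c/b)$. Let $c_1,\dots,c_k$ be a Morley sequence in $\stp(c/b)$, independent of $a$ over $b$. For large $k$ we have $b\in\acl(c_1\dots c_k)$, and so $c\in\acl(c_1\dots c_kQ)$ by Fact~\ref{binding}(c). As $U(a/c_j)\geq U(a/b)>U(a/c)$, the induction hypothesis applies to each $c_j$.
\end{proof}

Taking $c=a$, we see that Proposition~\ref{nilp} applies to $a$, and indeed to every tuple from $\acl(Na)$. This proves~(i).

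\medskip

For (ii), fix $i$ and put $D=\ell_i$. By Proposition~\ref{nilp} there is $d'$ with $\acl(Nd')=\ell_{i+1}$ such that some $\gamma_m(\Gamma)$ fixes all realisations of $\tp(d'/N)$. By Fact~\ref{binding}(c) there is $d=d_i\in\dcl(Dd')$ with $\acl(Dd)=\ell_{i+1}$ and $q=\tp(d/D)$ internal. Then $\gamma_m(\Gamma_D)$ fixes $X=q^{\MM}$ pointwise, so the binding group $G=G_i$ is nilpotent. By Fact~\ref{levels}(a), $d$ is independent of $Q$ over $D$, and hence so is every realisation of $q$. As $q$ is stationary, its realisations all have the same type over $DQ$. So $G$ is transitive on $X$.

Now suppose that $Q=K$ is a pure field. We use the structure theory of algebraic groups, for which see~\cite{milne}. The finitely many $G^0$-orbits in $X$ are defined over $D$, so $G^0$ is transitive. The largest connected affine subgroup of $G^0$ is nilpotent, so it is the product of a torus $G_s$ and a connected unipotent group $G_u$. The torus is normal, hence central, in $G^0$. The group $G_u$ is canonical, hence $D$-definable and normal in $G$, and $G^0/G_u$ is semiabelian.

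Let $S$ be the stabiliser of $d$ in $G^0$. As the action is faithful and transitive, $S$ meets the centre of $G^0$ trivially. The quotient of $G^0$ by its centre is affine, so $S^0$ is affine and $S^0\subseteq G_s\times G_u$. Since $S\cap G_s$ is trivial, $S^0\subseteq G_u$.

Suppose $G_u\neq G^0$. By counting dimensions, $G_u$ then has infinitely many orbits in $X$, and they are all conjugate over $D$. Let $e$ consist of a code for the orbit $G_ud$ and a finite tuple whose algebraic closure over $N$ is $D$. Then $e\in\acl(Na)$, $e\notin D$, and $\ell_i(e/N)=D$. The type $\tp(e/D)$ is internal, with binding group a quotient of $G/G_u$, and $\tp(e/N)$ is $r$-connected by Remark~\ref{basic}(b). This contradicts Lemma~\ref{semiab}, and (ii) is proved.

\medskip

For (iii), let $c_1,\dots,c_k$ be the given analysis of $a$ over $A$. We may assume that $ac_1\dots c_k$ is independent of $N$ over $A$. Put $C_j=\acl(Ac_1\dots c_{j-1})$, and let $H_j$ be the binding group of $\tp(c_j/C_j)$, which is reductive.

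We first check that the image $L$ of $\Gamma_{NC_j}$ in $H_j$ is normal. By the descending chain condition, $L$ is the image of $\Gamma_{C_jy}$ for some finite $y$ from $N$. Let $y'\in N$ realise $\stp(y/A)$ independently of $y$. Then $y$ and $y'$ are independent and conjugate over $C_j$. The image of $\Gamma_{C_jy'}$ contains $L$ and has the same Morley rank and degree, so it equals $L$. Hence $L$ is defined over $\acl(C_jy)\cap\acl(C_jy')=C_j$. It is therefore invariant under $\Gamma_{C_j}$, which induces on $H_j$ all the inner automorphisms.

Suppose $p$ is not almost internal. Then $n\geq2$, and we take $D=\ell_1$, $d=d_1$ and $G=G_1$ from part~(ii). Write $D=\acl(Nz)$ with $z$ finite. By Lemma~\ref{sat}(a) the $\Gamma$-orbit of $z$ is finite. It is invariant over $Nz$, so it lies in $D$. Thus $D$ is $\Gamma$-invariant and $\Gamma_D\trianglelefteq\Gamma$. Apply Lemma~\ref{tower} to $c_1,\dots,c_k$ with $E_0=D$. Each $\Gamma_{E_{j-1}}$ is subnormal in $\Gamma$, and so in $\Gamma_{NC_j}$. By the previous paragraph its image $L_j$ in $H_j$ is a subnormal definable subgroup. Hence $L_j$ is reductive.

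Consider the images in $G$ of the groups in the tower. They are definable, by Fact~\ref{binding}(d). The first is $G$. The last fixes $d\in E_k$, so it has infinite index. Passing from $\Gamma_{E_{j-1}F_j}$ to $\Gamma_{E_j}$ changes the image by a bounded, hence finite, index. So for some $j$ the image $G''$ of $\Gamma_{E_{j-1}F_j}$ has infinite index in the image $G'$ of $\Gamma_{E_{j-1}}$. An element of $\Gamma_{E_{j-1}}$ that is trivial in $H_j$ fixes $F_j$. By Fact~\ref{binding}(d) again, $G'/G''$ is therefore a definable quotient of $L_j$, and so it is reductive. But it is infinite, and its identity component is unipotent because $G^0$ is. This contradiction proves~(iii).
\qed

\end{document}
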